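\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}
\newcommand{\RD}{R_{D^{(\ast)}}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Reaching the measured $\RD$ in the $R$-parity violating MSSM with a triplet inverse seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The excesses in $\RD$ and $B^+\to K^+\nu\bar\nu$ persist, while $R_{K^{(\ast)}}$, $(g-2)_\mu$ and the latest $W$ mass measurement agree with the standard model (SM). In the $R$-parity violating minimal supersymmetric standard model (RPV-MSSM), sbottom exchange enhances both decays. With couplings to the $\tau$ flavor, however, top-quark loops in $Z\to\tau\tau$ and $\tau$ decays restrict $\cR=\RD/\RD^{\rm SM}$ to about $1.06$, and a singlet seesaw does not help. We show that a seesaw sector with electroweak triplets removes this restriction. One pair of hypercharge-zero triplets allows $\cR$ up to $1.10$. With a second pair, of unit hypercharge, both vertex corrections cancel for any sbottom coupling, and we give the solution in closed form. We also show that no other set of heavy leptons achieves this cancellation unless it contains both kinds of triplet. A benchmark gives $\cR=1.135$, against the world average $1.136\pm0.035$, and a $B\to K^{(\ast)}\nu\bar\nu$ rate $2.3$ times the SM one. It needs $\lambda'_{333}=2.7$, a small $\tan\beta$ and a cutoff of order $10$~TeV. The mechanism can be tested in the invisible $Z$ width, in $h\to\tau\tau$ and in direct searches.
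\end{abstract}

\section{Introduction}\label{sec:intro}

The ratios $\RD={\cal B}(B\to D^{(\ast)}\tau\nu)/{\cal B}(B\to D^{(\ast)}\ell\nu)$, with $\ell=e,\mu$, remain above their SM values. The nominal 2026 average of the Heavy Flavor Averaging Group is $R_D=0.359\pm0.024$ and $R_{D^\ast}=0.280\pm0.011$, which is $3.7\sigma$ from the prediction. Adding a preliminary BaBar result lowers the deviation to $2.0\sigma$, but also lowers the probability of the fit from $28\%$ to $1\%$~\cite{Serao}. A left-handed (LH) current multiplies both ratios by one factor $\cR$, and the fits of Ref.~\cite{Serao} give
\begin{align}\label{eq:Rexp}
\cR=1.136\pm0.035\ \ \text{(nominal)},\qquad
\cR=1.064\pm0.029\ \ \text{(with the new BaBar result)}.
\end{align}
The errors are converted in appendix~\ref{app:num}. In addition, Belle II finds ${\cal B}(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5}$, and the average with earlier searches is $(1.3\pm0.4)\times10^{-5}$~\cite{BelleII}. This average is $2.6\pm0.8$ times the short-distance SM rate~\cite{HPQCD}.

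Other hints of new physics (NP) have faded since 2022. The ratios $R_{K^{(\ast)}}$ are compatible with unity~\cite{LHCb}. The difference between the measured and predicted muon anomaly is now $(38\pm63)\times10^{-11}$~\cite{WP25}. The CMS value $m_W=80.3602\pm0.0099\GeV$~\cite{CMSW} agrees with the SM and not with CDF.

In the RPV-MSSM, the term $\lambda'\hat L\hat Q\hat D$ turns the right-handed (RH) sbottom into a singlet leptoquark with purely LH couplings. Its effect on $\RD$ has been studied often~\cite{Deshpande,ADS,Trifinopoulos,Hu}. Zheng, Chen and Zhang~\cite{ZCZ} used the model extended by a singlet inverse seesaw, called RPV-MSSMIS~\cite{ZZ}, to address all the anomalies of 2022 together. Their best point has $\cR=1.055$, which is $2.3\sigma$ below the nominal average, and $m_W=80.412\GeV$, which is $5\sigma$ above the CMS value. Later work in that model considered hadronic $B$ decays and $B\to K^{(\ast)}\nu\bar\nu$~\cite{Zheng24}.

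The obstacle to a larger $\cR$ is well known. Top-quark loops convert the semileptonic operator into corrections to the $Z\tau\tau$ and $W\tau\nu$ vertices~\cite{FPP,Arnan,Bansal}. Trifinopoulos~\cite{Trifinopoulos} showed that RH slepton exchange can compensate the effect in $\tau$ decays, and identified the $Z\tau\tau$ coupling as the remaining barrier. Successful scalar leptoquark models use RH couplings~\cite{Becirevic} or add a triplet leptoquark~\cite{CMO}, and the $\lambda'$ term provides neither.

In this work we remove the barrier through the seesaw sector. Singlet neutrinos shift the $W$ vertex in the same direction as the top loop, whereas triplets shift it in the opposite direction. We determine which heavy leptons can cancel both vertex corrections, solve the cancellation conditions, and construct points that reproduce either central value in Eq.~\eqref{eq:Rexp} together with the $B^+\to K^+\nu\bar\nu$ average.

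Several ingredients are taken from earlier work. The loop functions are those of Ref.~\cite{Arnan}. The tree-level couplings induced by heavy leptons were given in Ref.~\cite{delAguila}, and the triplet inverse seesaw is due to Refs.~\cite{Ma,Ibanez}, following Ref.~\cite{Foot}. That extra operators could offset the loops was noted in Ref.~\cite{FPP}, and a partial cancellation in $\tau$ decays by vector-like fermions was found for the vector leptoquark in Ref.~\cite{AIS}. To our knowledge, the simultaneous cancellation by lepton triplets, its necessity conditions and the resulting explanation of $\RD$ are new.

The model and the cancellation are presented in section~\ref{sec:anomaly}. Section~\ref{sec:constraints} examines the other constraints, section~\ref{sec:num} gives the benchmarks and tests, and section~\ref{sec:conclusion} concludes.

\section{The anomaly explanations with a triplet seesaw}\label{sec:anomaly}

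\subsection{The framework}\label{sec:model}

We add to RPV-MSSMIS two vector-like pairs of colorless $SU(2)_L$ triplets. The superfields $\hat\Sigma,\hat\Sigma'$ have hypercharge $Y=0$, and $\hat T,\hat{\bar T}$ have $Y=+1,-1$. The superpotential is
\begin{align}\label{eq:W}
{\cal W}={}&{\cal W}_{\rm MSSM}+Y_\nu^{ij}\hat R_i\hat L_j\hat H_u+M_R^{ij}\hat R_i\hat S_j+\tfrac12\mu_S^{ij}\hat S_i\hat S_j+\lambda'_{ijk}\hat L_i\hat Q_j\hat D_k\notag\\
&+y_\Sigma\,\hat L_3\cdot(\hat\Sigma\hat H_u)+M_\Sigma\,{\rm tr}(\hat\Sigma\hat\Sigma')+\tfrac12\mu_\Sigma\,{\rm tr}(\hat\Sigma'\hat\Sigma')\notag\\
&+y_T\,\hat L_3\cdot(\hat T\hat H_d)+M_T\,{\rm tr}(\hat T\hat{\bar T}).
\end{align}
The first line is the model of Refs.~\cite{ZZ,ZCZ}. The second line is the type-III form of the inverse seesaw, with $\mu_\Sigma\ll M_\Sigma$. The triplets carry $\tau$ number, so the electron and muon flavors do not mix with them. With $\langle H^0_{u,d}\rangle=v_{u,d}$ and $v^2=v_u^2+v_d^2=(174\GeV)^2$, we define
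\begin{align}\label{eq:ab}
a=\frac{y_\Sigma v_u}{M_\Sigma},\qquad b=\frac{y_Tv_d}{M_T},
\end{align}
which can be made real and positive by rephasing. We call the model without $\hat T,\hat{\bar T}$ Case A, and the full model Case B.

In the basis where down-type quarks and charged leptons are diagonal, we keep two real RPV couplings,
\begin{align}
\lambda_b\equiv\lambda'_{333},\qquad \lambda_s\equiv\lambda'_{323}.
\end{align}
The RH sbottom, of mass $m$, and the triplet fermions lie near $1.5\TeV$. All other superpartners and the heavy Higgs bosons are placed near $5\TeV$, with flavor-aligned soft terms and no sneutrino expectation values. The singlets have small Yukawa couplings, so that their non-unitarity parameters obey $|\eta|\lesssim10^{-5}$. The free matrix $\mu_S$ still reproduces the neutrino oscillation data.

\subsection{$\RD$ and $B\to K^{(\ast)}\nu\bar\nu$}\label{sec:RD}

Integrating out the sbottom gives~\cite{Deshpande,Trifinopoulos}
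\begin{align}\label{eq:Leff}
{\cal L}_{\rm eff}\supset{}&\frac{\lambda_s\lambda_b}{2m^2}(\bar s\gamma_\mu P_Lb)(\bar\nu_\tau\gamma^\mu P_L\nu_\tau)\notag\\
&-\frac{\lambda_b(K_{cb}\lambda_b+K_{cs}\lambda_s)}{2m^2}(\bar c\gamma_\mu P_Lb)(\bar\tau\gamma^\mu P_L\nu_\tau)+{\rm h.c.},
\end{align}
where $K$ is the Cabibbo--Kobayashi--Maskawa matrix. The SM coefficient of the first operator, for each neutrino flavor, is
\begin{align}
C_\nu=\frac{\sqrt2G_F\alpha}{\pi}\,\eta_t\,C_L^{\rm SM}=0.01064\TeV^{-2},
\end{align}
with $\eta_t=K_{tb}K_{ts}^\ast<0$ and $C_L^{\rm SM}=-6.32$~\cite{Allwicher}. Both $B\to K\nu\bar\nu$ and $B\to K^\ast\nu\bar\nu$ are therefore rescaled by
\begin{align}\label{eq:Rnunu}
R^{\nu\bar\nu}=\frac{2+(1+\xi)^2}{3},\qquad \xi=\frac{\lambda_s\lambda_b}{2m^2C_\nu}.
\end{align}
The limit $R^{\nu\bar\nu}<2.7$ at $90\%$ confidence level from $B\to K^\ast\nu\bar\nu$~\cite{Belle} requires $\xi<1.47$.

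The SM coefficient of the second operator is $-2\sqrt2G_FK_{cb}(1+\delta g_W)$, where $\delta g_W$ is the relative shift of the $W\tau\nu$ vertex. The decays to light leptons are unchanged, so
\begin{align}\label{eq:R}
\sqrt{\cR}=1+\frac{\lambda_b^2}{4\sqrt2G_Fm^2}+\rho\,\xi+\delta g_W,\qquad
\rho=\frac{C_\nu K_{cs}}{2\sqrt2G_FK_{cb}}=0.0075 .
\end{align}
The term $\rho\xi$ cannot exceed $0.011$, while the nominal average calls for $\sqrt\cR-1=0.066$. Most of the enhancement must come from $\lambda_b^2$, which also fixes the coupling of the $\tau$ to the top quark.

\subsection{The $Z\tau\tau$ and $W\tau\nu$ vertices}\label{sec:vertex}

With $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, we write
\begin{align}
{\cal L}\supset{}&\frac{g}{c_W}Z_\mu\Big[\big(-\tfrac12+s_W^2+\delta g_\tau\big)\bar\tau\gamma^\mu P_L\tau+\big(\tfrac12+\delta g_\nu\big)\bar\nu_\tau\gamma^\mu P_L\nu_\tau\Big]\notag\\
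&+\frac{g}{\sqrt2}\Big[(1+\delta g_W)W^-_\mu\bar\tau\gamma^\mu P_L\nu_\tau+{\rm h.c.}\Big].
\end{align}
The $Z$ couplings are taken on shell and the $W$ coupling at zero momentum transfer. The data are
\begin{align}\label{eq:data}
\delta g_\tau&=(-0.09\pm0.59)\times10^{-3},\qquad \delta g_W=(1.7\pm1.3)\times10^{-3},\notag\\
N_\nu&=3+4\,\delta g_\nu=2.9963\pm0.0074 .
\end{align}
They come from the electroweak fit of Ref.~\cite{Breso}, from leptonic $\tau$ decays~\cite{HFLAV} and from the invisible $Z$ width~\cite{Janot}, respectively.

Let $x=m_t^2/m^2$, $x_Z=m_Z^2/m^2$, $L=-\ln x$ and $k=3\lambda_b^2x/(32\pi^2)$. The real parts of the one-loop sbottom contributions to $\delta g_\tau$, $\delta g_W$ and $\delta g_\nu$ follow from Eqs.~(23), (25) and (35) of Ref.~\cite{Arnan}:
\begin{align}
h_Z&=k\left\{\frac{L-1+x}{(1-x)^2}-\frac{m_Z^2}{18m_t^2}\Big[(6-8s_W^2)L-11+10s_W^2\Big]\right\},\label{eq:hZ}\\
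h_W&=-\frac k2\,\frac{(2-x)L-1+x}{(1-x)^2},\label{eq:hW}\\
h_\nu&=\frac{\lambda_b^2x_Z}{16\pi^2}\left[\Big(\frac12-\frac{s_W^2}{3}\Big)\Big(\frac16-\ln x_Z\Big)+\frac1{12}\right].\label{eq:hnu}
\end{align}
We have set $x\to0$ in the coefficient of $m_Z^2$ and neglected $\lambda_s$ and $1-K_{tb}$. At $m=1.4\TeV$,
\begin{align}\label{eq:hnum}
(h_Z,\,h_W,\,h_\nu)=(4.18,\,-5.00,\,0.66)\times10^{-4}\,\lambda_b^2 .
\end{align}

Two signs are needed below. The second term in braces in Eq.~\eqref{eq:hZ} equals $-0.072L+0.151$, and the first exceeds $L-1$ when $L>1$. In the sum $h_Z+2h_W$ the two fractions combine to $-L/(1-x)$. Hence
\begin{align}\label{eq:signs}
h_Z>k\,(0.92L-0.85)>0,\qquad
h_Z+2h_W=-k\left[\frac{L}{1-x}+0.072L-0.151\right]<0
\end{align}
for $L>1$, which includes every TeV-scale sbottom.

These loops set the baseline for our comparison. Without triplets, $\delta g_\tau=h_Z$, and its $2\sigma$ limit gives $\lambda_b^2<2.61$ at $m=1.4\TeV$. Equation~\eqref{eq:R} with $\xi<1.47$ then yields
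\begin{align}\label{eq:ceiling0}
\cR\lesssim1.06 .
\end{align}
Imposing the $2\sigma$ limit on $\delta g_W$ as well gives $\lambda_b^2<1.80$ and $\cR<1.05$. A heavier sbottom does worse, because $h_Z$ and $|h_W|$ grow with $L$ at fixed $\lambda_b/m$. This is the known obstruction, evaluated for couplings to the $\tau$ flavor alone.

\subsection{Cancellation by the seesaw sector}\label{sec:cancel}

Consider any extension of the model by heavy chiral superfields with renormalizable couplings. At tree level and dimension six, heavy scalars do not generate the operators that couple the lepton current to the Higgs current~\cite{deBlas}. A heavy fermion does so only if it has a Yukawa coupling to $L_3$ and a Higgs doublet. It must then be a singlet or a triplet with $|Y|=0$ or $1$.

The four possibilities are listed in table~\ref{tab:mix} and derived in appendix~\ref{app:mix}. Contributions of different heavy mass eigenstates add at order $v^2/M^2$, because Higgs couplings between two heavy multiplets enter only at higher order. For any number of multiplets, the table therefore holds with each squared mixing replaced by a non-negative sum.

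\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccc|}
\hline
Multiplet $(SU(2)_L,Y)$ & $\delta g_\tau$ & $\delta g_W$ & $\delta g_\nu$\\
\hline
$N\ (\mathbf1,0)$ & $0$ & $-\epsilon_N^2/2$ & $-\epsilon_N^2/2$\\
$E\ (\mathbf1,-1)$ & $\epsilon_E^2/2$ & $-\epsilon_E^2/2$ & $0$\\
$\Sigma'\ (\mathbf3,0)$ & $-a^2/2$ & $a^2/4$ & $-a^2/4$\\
$\bar T\ (\mathbf3,-1)$ & $b^2/4$ & $b^2/4$ & $b^2/2$\\
\hline
\end{tabular}
\caption{Tree-level vertex corrections, in agreement with Ref.~\cite{delAguila}. The singlet mixings are $\epsilon_N$ and $\epsilon_E$. In RPV-MSSMIS only the first row is present, with $\eta_{\tau\tau}=-\epsilon_N^2/2$.}
\label{tab:mix}
\end{table}

Adding the loop contributions, we obtain
\begin{align}
\delta g_\tau&=h_Z+\tfrac12\epsilon_E^2-\tfrac12a^2+\tfrac14b^2,\label{eq:id1}\\
\delta g_\tau+2\,\delta g_W&=(h_Z+2h_W)-\epsilon_N^2-\tfrac12\epsilon_E^2+\tfrac34b^2 .\label{eq:id2}
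\end{align}
Together with the signs in Eq.~\eqref{eq:signs}, these identities have three consequences.

First, if $a=0$, Eq.~\eqref{eq:id1} gives $\delta g_\tau\ge h_Z>0$. No set of heavy leptons relaxes the $Z\tau\tau$ limit unless it contains a $Y=0$ triplet. The wino has these quantum numbers, but it is a Majorana fermion, and the required mixing would by itself generate a neutrino mass $a^2M_2/2$ in the GeV range. This is why we use a pseudo-Dirac pair.

Second, if $b=0$, Eq.~\eqref{eq:id2} gives $\delta g_\tau+2\delta g_W\le h_Z+2h_W<0$. Both corrections can vanish only if a $|Y|=1$ triplet is present too. In Case A, the $2\sigma$ lower limits $\delta g_\tau\ge-1.27\times10^{-3}$ and $\delta g_W\ge-0.9\times10^{-3}$ imply $\lambda_b^2\le5.27$ at $m=1.4\TeV$. The edge is attained at $a^2=6.95\times10^{-3}$, where Eq.~\eqref{eq:R} with $\xi=1.47$ gives
\begin{align}\label{eq:ceilingA}
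\cR=1.10\qquad\text{(Case A)}.
\end{align}

Third, the two triplets suffice. Setting $\epsilon_N=\epsilon_E=0$ and $\delta g_\tau=\delta g_W=0$, the unique solution is
\begin{align}\label{eq:solution}
a^2=\tfrac43\,(h_Z-h_W),\qquad b^2=-\tfrac43\,(h_Z+2h_W).
\end{align}
Both right-hand sides are positive by Eq.~\eqref{eq:signs}, for every $\lambda_b\ne0$. Nonzero singlet mixing would only increase the required $a^2$ and $b^2$.

This gives our main result. Choose a sbottom mass $m\gtrsim1\TeV$ and target values $R^{\nu\bar\nu}\ge1$ and $\cR$, such that the quantity $\Delta$ below is positive. Set
\begin{align}\label{eq:recipe}
\xi&=\sqrt{3R^{\nu\bar\nu}-2}-1,& \Delta&=\sqrt\cR-1-\rho\,\xi,\notag\\
\lambda_b^2&=4\sqrt2G_Fm^2\Delta,& \lambda_s&=2m^2C_\nu\,\xi/\lambda_b,
\end{align}
and take $a$ and $b$ from Eq.~\eqref{eq:solution}. Then Case B reproduces both targets, with the $Z\tau\tau$ and $W\tau\nu$ couplings at their SM values, to the order computed. At $m=1.4\TeV$ the mixings are
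\begin{align}
a^2=0.158\,\Delta,\qquad b^2=0.100\,\Delta ,
\end{align}
so both squared mixings stay below $1\%$ even for the nominal average.

Higher-order corrections to the matching and running, which we estimate at $10$--$20\%$, move this solution but do not remove it. Its existence requires only $h_Z>0$ and $-2h_W/h_Z>1$, and the latter ratio is $2.4$. Products of the triplet mixings with $\Delta$, which we have dropped, lower $\cR$ by less than $0.002$ at our benchmarks.

One combination of couplings cannot be adjusted. Each row of table~\ref{tab:mix} satisfies $\delta g_\nu=\delta g_\tau+\delta g_W$, so for arbitrary mixings
\begin{align}\label{eq:sumrule}
N_\nu-3-4(\delta g_\tau+\delta g_W)=4(h_\nu-h_Z-h_W)=5.9\times10^{-4}\lambda_b^2 ,
\end{align}
where the number refers to $m=1.4\TeV$. For $\lambda_b=2.7$ this is $0.0043$, smaller than the present error on $N_\nu$.

\subsection{$R_{K^{(\ast)}}$, $(g-2)_\mu$ and $m_W$}

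The couplings $\lambda_b$, $\lambda_s$, $y_\Sigma$ and $y_T$ do not distinguish electrons from muons, so $R_{K^{(\ast)}}$ keep their SM values. The usual supersymmetric estimate $\delta a_\mu\sim1.3\times10^{-9}\tan\beta\,(100\GeV/M_{\rm SUSY})^2$~\cite{CM} gives about $10^{-12}$.

Muon decay is not modified at tree level, and neither are $G_F$ and the beta-decay value of $K_{ud}$. The triplets affect $m_W$ only through loops. Dimensional analysis gives $\Delta\rho\sim(a^2+b^2)^2M^2/(32\pi^2v^2)\lesssim5\times10^{-5}$ for a common triplet mass $M=1.5\TeV$, which corresponds to a few MeV. All three observables are thus consistent with the current data.

The lepton-universal penguin contributions to $C_9$ are of order $10^{-2}$ or less for our spectrum. The model does not explain the remaining tensions in $b\to s\mu^+\mu^-$.

\section{The constraints}\label{sec:constraints}

Unless stated otherwise, the numbers in this section refer to the most demanding benchmark, with $m=1.4\TeV$, $\lambda_b=2.7$ and $\xi=1.2$. The last value corresponds to $\lambda_s\lambda_b=0.050$.

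\subsection{Direct searches}

The sbottom decays almost equally to $t\tau$ and $b\nu$. For these branching fractions the combined ATLAS pair-production limit lies just below $1.4\TeV$~\cite{ATLAS}. This limit assumes a narrow resonance, whereas here $\Gamma/m=\lambda_b^2/(8\pi)$ reaches $0.29$. We have not recast the search. A higher mass limit could be met by raising $\lambda_b$ in proportion to $m$.

Multilepton searches exclude type-III seesaw fermions and vector-like $\tau$ doublets up to about $1.1\TeV$~\cite{CMSml}. Our triplets have larger cross sections, and we take $M_\Sigma=M_T=1.5\TeV$ to leave a margin.

The sbottom does not mediate $b\bar b\to\tau\tau$, since it couples the $\tau$ only to up-type quarks. Stop exchange does, with a coefficient $\lambda_b^2/(2m_{\tilde t_L}^2)\approx0.15$--$0.3\TeV^{-2}$, depending on the scale at which $\lambda_b$ is evaluated. This is below the present sensitivity for bottom-quark initial states~\cite{HighPT}. The mono-$\tau$ limit on the LH $b\to c\tau\nu$ coefficient is about $0.3$ in SM units~\cite{Greljo}, compared with our $0.065$.

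\subsection{Tree-level processes}

Since $\lambda'_{313}=0$, there is no tree-level contribution to $K\to\pi\nu\bar\nu$ or $B\to\pi\nu\bar\nu$. Since $\lambda'_{332}=0$, sneutrino exchange does not induce $B_s$ mixing. Electron and muon numbers are broken only by the neutrino-mass terms, so the lepton flavor violating decays that restrict the model of Ref.~\cite{ZCZ} are negligible.

The couplings to the light up-type quarks are $\lambda_q=K_{qs}\lambda_s+K_{qb}\lambda_b$, which gives $|\lambda_u|=0.012$ and $\lambda_c=0.13$. In analogy with Eq.~\eqref{eq:R},
\begin{align}
\frac{{\cal B}(B\to\tau\nu)}{{\cal B}(B\to\tau\nu)_{\rm SM}}=\left|1+\delta g_W+\frac{\lambda_b\lambda_u}{4\sqrt2G_Fm^2K_{ub}}\right|^2=1.14 .
\end{align}
The inputs collected in Ref.~\cite{ZCZ} give $1.15\pm0.34$ for this ratio. The sbottom changes the amplitudes for $D_s\to\tau\nu$ and $\tau\to K\nu$ by at most $2\times10^{-5}$.

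Triplet mixing also rescales the Higgs coupling to the $\tau$. As shown in appendix~\ref{app:mix},
\begin{align}\label{eq:htt}
g_{h\tau\tau}/g_{h\tau\tau}^{\rm SM}=1-a^2-\tfrac12b^2=0.988,
\end{align}
which is well within the current precision.

\subsection{Loop-level processes}

The sbottom and sneutrino boxes contribute to $B_s$ mixing as~\cite{Trifinopoulos,ZCZ}
\begin{align}
\frac{C_{B_s}^{\rm NP}}{C_{B_s}^{\rm SM}}=\frac{(\lambda_s\lambda_b)^2}{32\,G_F^2m_W^2\eta_t^2S(x_t)}\left(\frac1{m^2}+\frac1{m_{\tilde\nu}^2}\right)=0.013,
\end{align}
where $S(x_t)=2.31$ is the SM box function. The bound $0.90<|1+C^{\rm NP}_{B_s}/C^{\rm SM}_{B_s}|<1.11$ of Ref.~\cite{ZCZ} holds without a cancellation among RPV couplings.

The corresponding coefficient for $D^0$ mixing is $|\lambda_u\lambda_c|^2/(128\pi^2m^2)=1\times10^{-9}\TeV^{-2}$. The limit on its imaginary part is of order $10^{-8}\TeV^{-2}$~\cite{Carrasco}.

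The dipole coefficient in $b\to s\gamma$ is of order $\sqrt2\lambda_s\lambda_b/(144\,G_F|\eta_t|m^2)\approx5\times10^{-4}$, which is negligible. Top loops proportional to $K_{ts}\lambda_b^2$ shift $\xi$ by an amount of order $0.1$, and this is absorbed into $\lambda_s$.

\subsection{Range of validity}\label{sec:validity}

The large coupling limits the range of the theory. Keeping only its self-renormalization, $16\pi^2\,d\lambda_b/d\ln\mu=4\lambda_b^3$ below the superpartner threshold and $6\lambda_b^3$ above it. With the threshold at $5\TeV$, the Landau pole lies near $13$, $30$ and $200\TeV$ for $\lambda_b=2.7$, $2.2$ and $1.7$. In the first case the coupling is at the edge of perturbativity already at the threshold. The model should therefore be read as an effective theory. Comparable values, $\lambda'_{333}=2$--$2.6$, appear in Ref.~\cite{ZCZ}.

Case B needs a small $\tan\beta$, because $b\propto v_d$. We take $\tan\beta=2$, for which the Higgs mass requires an additional quartic coupling, such as that of the next-to-minimal model. We do not specify its origin. Case A works at any $\tan\beta$.

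Finally, a large $\lambda'_{333}$ generates a radiative $\nu_\tau$ mass, of order $0.1$~MeV for TeV-scale left-right sbottom mixing parameters~\cite{Barbier}. It must be tuned away, for instance against the seesaw term $a^2\mu_\Sigma/2$, and the bilinear RPV terms must be tuned to be small. These tunings are common to explanations based on a large $\lambda'_{333}$, and we do not improve on them.

\section{Numerical analyses}\label{sec:num}

All numbers follow directly from the formulas above, and no scan or simulation is involved. We fix $m=1.4\TeV$, $M_\Sigma=M_T=1.5\TeV$, $\tan\beta=2$ and $\xi=1.2$. This gives $R^{\nu\bar\nu}=2.28$, which is $0.4\sigma$ from the $B^+\to K^+\nu\bar\nu$ average and below the combined $B\to K^\ast\nu\bar\nu$ limit. The limit from the neutral $K^\ast$ mode alone is $R^{\nu\bar\nu}\lesssim2$~\cite{Belle}. It can be met with $\xi=1$, at the cost of a $1.3\%$ increase of our largest $\lambda_b$. Equation~\eqref{eq:R} becomes
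\begin{align}\label{eq:Rnum}
\sqrt\cR=1.0090+7.73\times10^{-3}\lambda_b^2+\delta g_W .
\end{align}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cccc|}
\hline
 & Singlets only & Case A & Case B(I) & Case B(II)\\
\hline
$\lambda'_{333}$ & $1.3$ & $2.2$ & $2.7$ & $1.7$\\
$\lambda'_{323}$ & $0.038$ & $0.023$ & $0.0185$ & $0.029$\\
$a^2\times10^3$ & $0$ & $6.20$ & $8.92$ & $3.54$\\
$b^2\times10^3$ & $0$ & $0$ & $5.66$ & $2.24$\\
$y_\Sigma$ & -- & $0.76$ & $0.91$ & $0.57$\\
$y_T$ & -- & -- & $1.45$ & $0.91$\\
\hline
$\cR$ & $1.043$ & $1.093$ & $1.135$ & $1.064$\\
$\delta g_\tau\times10^3$ & $0.71$ & $-1.08$ & $0$ & $0$\\
$\delta g_W\times10^3$ & $-0.85$ & $-0.87$ & $0$ & $0$\\
$N_\nu$ & $3.0004$ & $2.9951$ & $3.0043$ & $3.0017$\\
\hline
$\chi^2$ (nominal) & $13.0$ & $8.2$ & $2.9$ & $6.5$\\
$\chi^2$ (with new BaBar) & $6.5$ & $7.7$ & $8.9$ & $2.3$\\
\hline
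\end{tabular}
\caption{Benchmark points, all with $R^{\nu\bar\nu}=2.28$. Each $\chi^2$ sums the squared pulls of $\cR$, $\delta g_\tau$, $\delta g_W$ and $N_\nu$, neglecting correlations. The SM values are $17.1$ and $6.9$.}
\label{tab:bench}
\end{table}

Table~\ref{tab:bench} shows four points, each of which satisfies Eq.~\eqref{eq:data} within $2\sigma$. The first has the field content of RPV-MSSMIS and lies close to its $\tau$-decay limit. Case A roughly doubles the enhancement. The points B(I) and B(II) obey Eq.~\eqref{eq:solution} and reproduce the two central values in Eq.~\eqref{eq:Rexp}. In Case B, the $1\sigma$ range of the nominal average is reached already at $\lambda_b=2.3$.

To compare with the best fit available without triplets, let $t=\lambda_b^2$. Up to signs, the four pulls of the singlet model are then
\begin{align}
-3.37+0.417\,t,\qquad 0.15+0.709\,t,\qquad 1.31+0.385\,t,\qquad 0.50+0.036\,t .
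\end{align}
Their squares sum to a minimum of $12.6$ at $t=0.94$, and singlet mixing only raises this value. Point B(I) is lower by $9.7$ units. With the preliminary BaBar result the first pull becomes $-1.58+0.503\,t$ and the minimum is $4.5$, against $2.3$ for B(II). The triplets are thus a substantial gain for the nominal average, and a modest one if the lower average is confirmed.

The cancellation is not enforced by a symmetry, but it need not be precise. Varying one mixing at a time around B(I), all of Eq.~\eqref{eq:data} remains satisfied within $2\sigma$ for
\begin{align}
6.8<a^2\times10^3<11.4,\qquad 2.1<b^2\times10^3<9.0 .
\end{align}

The scenario can be tested in several ways. All $b\to c\tau\nu$ rates are enhanced by the same factor, with SM angular distributions. The $K$ and $K^\ast$ dineutrino modes are also enhanced equally, while $b\to s\tau\tau$ receives no tree-level contribution. At B(I) the $h\to\tau\tau$ rate is reduced by about $2\%$, and a measurement of $N_\nu$ to $10^{-3}$ at a future $Z$ factory, with improved $\tau$ data, would test Eq.~\eqref{eq:sumrule}. Perturbativity also keeps the sbottom and the triplets within a few TeV. The triplet $T$ contains a doubly charged lepton that decays to $W\tau$.

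\section{Conclusions}\label{sec:conclusion}

We have shown that the electroweak limit on sbottom explanations of $\RD$ depends on the seesaw sector. With singlets and couplings to the $\tau$ flavor, the enhancement stops at about $6\%$. A type-III inverse seesaw pair raises this to $10\%$. With a unit-hypercharge triplet pair in addition, the top loops in the $Z\tau\tau$ and $W\tau\nu$ vertices cancel for any coupling, according to Eq.~\eqref{eq:solution}. Both kinds of triplet are necessary for such a cancellation by heavy leptons.

The model reaches the nominal world average, with $\cR=1.135$ compared with $1.055$ in Ref.~\cite{ZCZ}. It also accounts for the averaged $B^+\to K^+\nu\bar\nu$ rate and leaves $R_{K^{(\ast)}}$, $(g-2)_\mu$ and $m_W$ close to their SM values. The costs are two triplet pairs, a small $\tan\beta$ and a low cutoff. A dedicated collider analysis of the broad sbottom and of the triplets remains to be done.

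\appendix

\section{The mixing of the $\tau$ doublet with heavy leptons}\label{app:mix}

We use LH Weyl fields, with $A\cdot B=A_1B_2-A_2B_1$, $L_3=(\nu,\tau)^T$, $\langle H_u\rangle=(0,v_u)^T$ and $\langle H_d\rangle=(v_d,0)^T$. The triplets are
\begin{align}
\Sigma=\begin{pmatrix}\frac{\Sigma^0}{\sqrt2}&\Sigma^+\\ \Sigma^-&-\frac{\Sigma^0}{\sqrt2}\end{pmatrix},\quad
T=\begin{pmatrix}\frac{T^+}{\sqrt2}&T^{++}\\ T^0&-\frac{T^+}{\sqrt2}\end{pmatrix},\quad
\bar T=\begin{pmatrix}\frac{\bar T^-}{\sqrt2}&\bar T^0\\ \bar T^{--}&-\frac{\bar T^-}{\sqrt2}\end{pmatrix},
\end{align}
and $\Sigma'$ has the same form as $\Sigma$. Neglecting $m_\tau$ and $\mu_\Sigma$, the mass terms from Eq.~\eqref{eq:W} that involve the doublet are
\begin{align}
&M_\Sigma\,\Sigma^+(\Sigma'^--a\tau)+M_\Sigma\,\Sigma^0\Big(\Sigma'^0-\frac{a\nu}{\sqrt2}\Big)\notag\\
&\qquad+M_T\,T^+\Big(\bar T^--\frac{b\tau}{\sqrt2}\Big)+M_T\,T^0(\bar T^0+b\nu).
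\end{align}
The light states are the directions along which all four brackets vanish:
\begin{align}
(\tau,\Sigma'^-,\bar T^-)&=\frac{(1,\ a,\ b/\sqrt2)}{\sqrt{n_\tau}}\,\tau_{\rm light},& n_\tau&=1+a^2+\tfrac12b^2,\notag\\
(\nu,\Sigma'^0,\bar T^0)&=\frac{(1,\ a/\sqrt2,\ -b)}{\sqrt{n_\nu}}\,\nu_{\rm light},& n_\nu&=1+\tfrac12a^2+b^2 .
\end{align}

The three charged components have weak isospin $T_3=(-\frac12,-1,0)$, and the neutral ones have $T_3=(\frac12,0,1)$. Averaging $T_3$ over each light state gives
\begin{align}
\delta g_\tau=\frac{-a^2/2+b^2/4}{n_\tau},\qquad \delta g_\nu=\frac{-a^2/4+b^2/2}{n_\nu}.
\end{align}

The charged current of a triplet $X$ is ${\rm tr}(X^\dagger[\sigma^+,X])$. The terms that connect the two light states are therefore
\begin{align}
\nu^\dagger\tau+\sqrt2\,\Sigma'^{0\dagger}\Sigma'^--\sqrt2\,\bar T^{0\dagger}\bar T^- ,
\end{align}
from which
\begin{align}
1+\delta g_W=\frac{1+a^2+b^2}{\sqrt{n_\tau n_\nu}}\simeq1+\frac{a^2+b^2}{4}.
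\end{align}
These are the last two rows of table~\ref{tab:mix}.

A singlet $N$ or $E$ has $T_3=0$ and no charged current. It reduces the doublet amplitude of the light neutrino or $\tau$ by a factor $1-\epsilon^2/2$, which gives the first two rows.

Restoring the $\tau$ Yukawa coupling gives $m_\tau\propto v/\sqrt{n_\tau}$. Since $n_\tau-1\propto v^2$, we find $d\ln m_\tau/d\ln v=1/n_\tau$, which is Eq.~\eqref{eq:htt} at first order.

\section{Numerical inputs}\label{app:num}

We use $G_F=11.664\TeV^{-2}$, $\alpha=1/127.9$, $s_W^2=0.231$, $m_Z=91.19\GeV$, $m_W=80.37\GeV$ and the running mass $m_t=163\GeV$. The quark mixing inputs are $K_{cb}=0.0418$, $K_{cs}=0.974$, $K_{us}=0.225$, $K_{ub}=0.0037\,e^{-i66^\circ}$ and $\eta_t=-0.041$.

At $m=1.4\TeV$ one has $4\sqrt2G_Fm^2=129.3$, $x=0.01356$, $L=4.301$, $x_Z=0.004242$ and $k=1.288\times10^{-4}\lambda_b^2$. The braces in Eq.~\eqref{eq:hZ} equal $3.247$, the second fraction in Eq.~\eqref{eq:hW} equals $7.766$, and the bracket in Eq.~\eqref{eq:hnu} equals $2.465$. These values give Eq.~\eqref{eq:hnum}.

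Reference~\cite{Serao} quotes the intervals $[1.060,1.214]$ and $[1.001,1.130]$ for $\chi^2\le5.99$, with minima $1.06$ and $1.08$. Dividing the half-widths by $\sqrt{5.99-\chi^2_{\rm min}}$ gives the errors in Eq.~\eqref{eq:Rexp}.

The value of $\delta g_W$ is the mean of $g_\tau/g_\mu=1.0016(14)$ and $g_\tau/g_e=1.0018(14)$, minus one. Their correlation, about $0.7$, is inferred from $g_\mu/g_e=1.0002(11)$~\cite{HFLAV}. The less precise hadronic modes are not included.

\end{document}
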